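\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{geometry}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hk}{\hat k}
\newcommand{\hX}{\widehat X}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title{Canonical pre-models without cocompactness}
\author{Claude}
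\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the canonical pre-model of a backward orbit with bounded step for every holomorphic self-map of a Kobayashi hyperbolic manifold with bounded geometry. This class contains all hyperbolic Riemann surfaces, all bounded convex domains and all pseudoconvex domains of finite type in $\C^2$. On analytic polyhedra, and more generally on submanifolds of finite degree of bounded convex domains, we construct the canonical pre-model as a complex space. It can be singular on a domain of $\C^3$ with real-analytic boundary. In every dimension $q\geq2$, complete hyperbolicity alone does not guarantee its existence, even if singularities are allowed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The backward orbits of a holomorphic self-map can often be described by means of an automorphism of an auxiliary manifold. Poggi-Corradini \cite{PC} did this at the boundary repelling fixed points of the disc, and Ostapyuk \cite{O} obtained a one-dimensional version in the ball. A general theory, dual to the forward theory of \cite{AB}, was developed by Arosio \cite{Ar1,Ar2}. We begin with its vocabulary, which we extend to singular spaces. Complex spaces are always reduced, and spaces and manifolds are connected unless we say otherwise. The Kobayashi distance and metric of $X$ are written $k_X$ and $\kappa_X$.

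Let $f\colon X\to X$ be a holomorphic self-map of a complex manifold. A {\sl backward orbit} is a sequence $x=(x_n)_{n\geq0}$ with $f(x_{n+1})=x_n$. Its {\sl $m$-step} is
$$\sigma_m(x)\coloneqq\lim_{n\to\infty}k_X(x_n,x_{n+m}),$$
and $x$ has {\sl bounded step} if $\sigma_1(x)<\infty$. The union of the backward orbits with bounded step is the {\sl stable subset} $\mathcal S(f)$. The {\sl class} $[x]$ consists of the backward orbits $y$ with $\sup_nk_X(x_n,y_n)<\infty$.

A {\sl pre-model} $(Q,t,\vartheta)$ consists of a complex space $Q$, a holomorphic mapping $t$ and an automorphism $\vartheta$ forming a commutative diagram
$$\xymatrix{Q\ar[r]^{\vartheta}\ar[d]_{t}& Q\ar[d]^{t}\\ X\ar[r]^{f}& X.}$$
It is {\sl smooth} if $Q$ is a manifold. The backward orbits $(t(\vartheta^{-n}(w)))_{n\geq0}$, $w\in Q$, have bounded step and lie in a single class, with which the pre-model is said to be {\sl associated}. A {\sl morphism} $(Q,t,\vartheta)\to(Z,g,\tau)$ is a holomorphic mapping $\eta\colon Q\to Z$ with $g\circ\eta=t$ and $\tau\circ\eta=\eta\circ\vartheta$. A pre-model associated with $[x]$ is {\sl canonical} if every pre-model associated with $[x]$ has a unique morphism to it. Finally, the {\sl divergence rate} of $\tau$ is $c(\tau)\coloneqq\lim_m k_Z(z,\tau^m(z))/m$, for any $z\in Z$.

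\begin{theorem}[Arosio]\label{arosio}
Let $f$ be a holomorphic self-map of a Kobayashi hyperbolic manifold $X$ which is cocompact, that is, such that $X/{\rm Aut}(X)$ is compact. Let $x$ be a backward orbit with bounded step. Among the smooth pre-models associated with $[x]$ there is one, $(Z,g,\tau)$, to which all the others have a morphism. The manifold $Z$ is a holomorphic retract of $X$, and $c(\tau)=\lim_m\sigma_m(x)/m$. If $f$ is univalent, then $g$ is an injective immersion, and the images $g(Z)$ form a partition of $\mathcal S(f)$.
\end{theorem}

The univalent case is the main theorem of \cite{Ar1}, and univalence was removed in \cite{Ar2}. For boundary repelling fixed points of the ball the picture was completed by Arosio--Guerini \cite{AG}. Altavilla--Arosio--Guerini \cite{AAG} replaced cocompactness by the assumption that the squeezing function tends to $1$ along the orbit, in which case $Z$ is a ball. This covers strongly pseudoconvex domains but, as they point out, not weakly convex ones. On convex domains of finite type, and on pseudoconvex domains of finite type in $\C^2$, Arosio--Fiacchi--Guerini--Karlsson \cite{AFGK} constructed backward orbits with bounded step by metric methods.

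These constructions of canonical pre-models all rescale $X$ to one fixed manifold. One would like to dispense with this.

\begin{question}\label{q}
Does every backward orbit with bounded step in a complete hyperbolic manifold have a smooth canonical pre-model? If not, does it have a singular one?
\end{question}

Our first result gives a smooth canonical pre-model under a condition which involves no automorphisms and no model manifold. It is the analogue for the Kobayashi metric of the quasi-bounded geometry of Cheng and Yau (see \cite[Section 2]{WY}). We write $\B$ for the unit ball of $\C^q$, where $q=\dim X$.

\begin{definition}\label{bg}
Let $b>0$. A {\sl $b$-chart} centered at $p\in X$ is a holomorphic mapping $\phi\colon\B\to X$, not necessarily injective, such that $\phi(0)=p$ and
$$\kappa_X(\phi(z),d_z\phi(v))\geq b\|v\|,\qquad z\in\B,\ v\in\C^q.$$
We say that $X$ has {\sl bounded geometry} if, for some $b>0$, every point is the center of a $b$-chart. It has {\sl bounded geometry along} a sequence $(x_n)$ if there is an infinite set $I\subset\N$ with the following property: for each $R>0$ there is $b(R)>0$ such that, for all large $n\in I$, every point at Kobayashi distance less than $R$ from $x_n$ is the center of a $b(R)$-chart.
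\end{definition}

\begin{theorem}\label{main}
Let $f$ be a holomorphic self-map of a Kobayashi hyperbolic manifold $X$, and let $x$ be a backward orbit with bounded step along which $X$ has bounded geometry. Then there is a smooth canonical pre-model $(Z,g,\tau)$ associated with $[x]$. Moreover:
\begin{enumerate}
\item $Z$ is complete hyperbolic, $\dim Z\leq\dim X$, and $z\mapsto(g(\tau^{-n}(z)))_{n\geq0}$ is a bijection from $Z$ to $[x]$;
\item $(g\circ\tau^{-n})^*k_X\nearrow k_Z$, $(g\circ\tau^{-n})^*\kappa_X\nearrow\kappa_Z$, and $c(\tau)=\lim_m\sigma_m(x)/m$;
\item if $f$ is univalent, then $g$ is an injective immersion with completely invariant image.
\end{enumerate}
If $f$ is univalent and $X$ has bounded geometry, these images form a partition of $\mathcal S(f)$.
\end{theorem}

We also show that $Z$ is a holomorphic retract of every rescaling limit of $X$ along $x$ (Proposition \ref{retract}), which recovers Theorem \ref{arosio} and the pre-models of \cite{AAG}. Further manifolds with bounded geometry are listed in Example \ref{list}. They include all hyperbolic Riemann surfaces, all bounded convex or $\C$-convex domains, pseudoconvex domains of finite type in $\C^2$, Teichm\"uller spaces, and complete K\"ahler manifolds with pinched negative holomorphic sectional curvature.

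Without a geometric assumption, both parts of Question \ref{q} have a negative answer.

\begin{theorem}\label{counter}\
\begin{enumerate}
\item For every $q\geq2$ there are a bounded complete hyperbolic domain $X\subset\C^q$ and a univalent self-map $f$ with $\mathcal S(f)\neq\varnothing$, such that $f$ has no smooth pre-model at all, and no canonical pre-model.
\item For every $q\geq3$ the bounded complete hyperbolic domain
$$X=\{(z,w)\in\C\times\C^{q-1}\colon |z|^2+\|w\|^6+|(1-z)w_1w_2|^2<1\},$$
whose boundary is smooth, real-analytic and pseudoconvex, has a univalent self-map with a singular canonical pre-model. No smooth pre-model receives a morphism from every smooth pre-model associated with the same class.
\end{enumerate}
\end{theorem}

The domain in (2) has finite type by \cite{DF}. We thus obtain the exact range of dimensions in two natural settings.

\begin{corollary}
Consider the statement that, for every holomorphic self-map of $X$, every backward orbit with bounded step has a smooth canonical pre-model. It holds for all complete hyperbolic manifolds of dimension $q\geq1$ if and only if $q=1$. It holds for all smoothly bounded pseudoconvex domains of finite type in $\C^q$ if and only if $q\leq2$.
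\end{corollary}

The second example belongs to a large class in which canonical pre-models always exist, provided that singularities are allowed. We say that a $q$-dimensional submanifold of $\C^N$ has {\sl finite degree} if the number of isolated points of its intersections with complex affine subspaces of codimension $q$ is bounded.

\begin{theorem}\label{mainsing}
Let $X$ be a closed complex submanifold of finite degree of a bounded convex domain, and let $f\colon X\to X$ be holomorphic. Then every backward orbit $x$ with bounded step has a canonical pre-model $(Z,g,\tau)$, and this pre-model satisfies (1) of Theorem \ref{main}. If $f$ is univalent, then $g$ is injective and the images $g(Z)$ form a partition of $\mathcal S(f)$.
\end{theorem}

This applies to all analytic polyhedra, and to all domains $\{\sum_{j=1}^M|h_j|^2<1\}$ which are relatively compact in an open set where the $h_j$ are holomorphic (Example \ref{poly}).

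Both existence theorems follow from a statement on inverse limits. An {\sl inverse system} is a sequence of $q$-dimensional Kobayashi hyperbolic manifolds $X_n$, together with holomorphic mappings $f_{n,m}\colon X_m\to X_n$, $n\leq m$, such that $f_{n,n}=\id$ and $f_{n,m}\circ f_{m,l}=f_{n,l}$. Set
$$\hX\coloneqq\{y=(y_n)\colon f_{n,m}(y_m)=y_n\},\qquad\pi_n(y)\coloneqq y_n,\qquad\hk(y,y')\coloneqq\lim_{n\to\infty}k_{X_n}(y_n,y'_n),$$
the last sequence being non-decreasing. The class $[x]\coloneqq\{y\colon\hk(x,y)<\infty\}$ is a metric space. A mapping $t$ from a complex space to $\hX$ is {\sl admissible} if every $\pi_n\circ t$ is holomorphic. A {\sl canonical structure} on $[x]$ is a structure of complex space for which the holomorphic mappings into $[x]$ are exactly the admissible ones. There is clearly at most one. Bounded geometry along $x\in\hX$ is defined as before, with $x_n\in X_n$.

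\begin{theorem}\label{inverse}
Let $(X_n,f_{n,m})$ be an inverse system, let $x\in\hX$ and let $Z\coloneqq[x]$.
\begin{enumerate}
\item If the system has bounded geometry along $x$, then $Z$ has a canonical structure, which makes it a complete hyperbolic manifold. We have $k_Z=\hk$ and $\kappa_Z=\lim_n\pi_n^*\kappa_{X_n}$, and at each point of $Z$ some $\pi_n$ is an immersion.
\item If all the $X_n$ equal a closed complex submanifold of finite degree of a bounded convex domain, then $Z$ has a canonical structure, which makes it a complete hyperbolic complex space of dimension at most $q$.
\end{enumerate}
\end{theorem}

When the $f_{n,m}$ are inclusions, part (1) extends the description of decreasing intersections given in \cite{Ar1}. The idea of obtaining a retraction as a double limit comes from Forn\ae ss--Sibony \cite{FS}, and it is the basis of \cite{Ar1,Ar2,AAG}; see also \cite{FP} for increasing unions of uniformly squeezing domains. In our setting no limit manifold is given on which such a retraction could act. In (1) we construct only germs of retractions, and then recover the Kobayashi distance by a separate argument. As for the leaves studied by Lyubich--Minsky \cite{LM}, the local coordinates are projections $\pi_n$. In (2) the retraction acts on a limit of the graphs of the $f_{n,m}$, which we show to be a complex space by a Noetherian argument.

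The two parts of Theorem \ref{inverse} are proved in Sections \ref{smooth} and \ref{singular}. Section \ref{dyn} deduces Theorems \ref{main} and \ref{mainsing} and gives examples. Section \ref{cex} contains the proof of Theorem \ref{counter}.

\section{The complex structure of an inverse limit}\label{smooth}

This section is devoted to part (1) of Theorem \ref{inverse}. We normalize the Kobayashi metric by $\kappa_\B(0,v)=\|v\|$, so that a $b$-chart has $b\leq1$, and we often omit base points from the notation. We use the following standard facts \cite{Ko}. On a manifold, $\kappa$ is upper semicontinuous and $k$ is the infimum of the $\kappa$-lengths of piecewise $C^1$ paths. On a hyperbolic manifold, $k$ induces the usual topology and $\kappa$ locally dominates a Hermitian metric. In particular, given a compact subset of a hyperbolic manifold, its points are centers of $b$-charts with a common $b$ and with images in a common compact set.

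An admissible mapping $t\colon Q\to\hX$ satisfies
\begin{equation}\label{adm}
\hk(t(a),t(a'))\leq k_Q(a,a'),\qquad a,a'\in Q.
\end{equation}
Hence it takes values in a single class, and it is continuous for $\hk$.

Let $\B(r)$ be the Euclidean ball of radius $r$ about the origin.

\begin{lemma}\label{lift}
Let $\phi\colon\B\to X$ be a $b$-chart centered at $p$.
\begin{enumerate}
\item A piecewise $C^1$ path starting at $p$, of Kobayashi length $\ell<b$, lifts through $\phi$ to a path starting at $0$, of Euclidean length at most $\ell/b$.
\item If $h\colon\B\to X$ is holomorphic and $h(0)=p$, there is a holomorphic mapping $\tilde h\colon\B(b/4)\to\B(1/2)$ with $\phi\circ\tilde h=h$ and $\|\tilde h(z)\|\leq2\|z\|/b$.
\end{enumerate}
\end{lemma}
\begin{proof}
The mapping $\phi$ is a local biholomorphism. A lift defined on an interval $[0,s)$ has Euclidean length at most $\ell/b<1$. It therefore has a limit in $\B$ and can be continued, which proves (1).

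If $\|z\|<b/4$, the path $s\mapsto h(sz)$, $0\leq s\leq 1$, has length at most $\operatorname{artanh}\|z\|\leq2\|z\|<b/2$. Let $\tilde h(z)$ be the endpoint of its lift. When all the paths of a continuous family lift through a local homeomorphism of manifolds, starting from the same point, the lifts form a continuous family. Thus $\tilde h$ is continuous, and hence holomorphic.
\end{proof}

We now fix an inverse system with bounded geometry along $x$, and we take $I$ and $b(R)$ as in Definition \ref{bg}. Set $Z\coloneqq[x]$, and let $B_n(R)\subset X_n$ be the open Kobayashi ball of radius $R$ about $x_n$.

\begin{lemma}\label{compact}
Let $Q$ be a separable metric space, let $J\subset I$ be infinite, and let $t_m\colon Q\to X_m$, $m\in J$, be $L$-Lipschitz mappings such that $k_{X_m}(x_m,t_m(o))$ is bounded for some $o\in Q$. Then there is an $L$-Lipschitz mapping $t\colon Q\to Z$ such that, along a subsequence,
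$$f_{n,m}\circ t_m\to\pi_n\circ t\quad\text{uniformly on compact subsets, for every }n.$$
\end{lemma}
\begin{proof}
We first show that, given $R$, the ball $B_l(R)$ is relatively compact for all large $l\in I$. Let $b=b(R)$. By Lemma \ref{lift}, every ball of radius $b/2$ centered in $B_l(R)$ is relatively compact. Suppose that $B_l(s)$ is relatively compact, with $s\leq R$. It is covered by finitely many balls of radius $b/4$ centered in it. Since $k_{X_l}$ is a length distance, the concentric balls of radius $b/2$ cover $B_l(s+b/4)$, which is thus relatively compact. The claim follows in finitely many steps.

Fix $n$ and $a\in Q$. There is $R$ with $t_m(a)\in B_m(R)$ for all $m\in J$. Choose $l\geq n$ such that $B_l(R)$ is relatively compact. For $m\geq l$ the point $f_{n,m}(t_m(a))$ lies in the relatively compact set $f_{n,l}(B_l(R))\subset B_n(R)$. The mappings $f_{n,m}\circ t_m$ are $L$-Lipschitz, so the Arzel\`a--Ascoli theorem and a diagonal argument give limits for all $n$. These limits are the coordinates of an $L$-Lipschitz mapping $t\colon Q\to\hX$, and $\hk(x,t(a))\leq R$.
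\end{proof}

\begin{remark}\label{paths}
Let $y,y'\in Z$ and $L>\hk(y,y')$. For each $m$ there is an $L$-Lipschitz path $[0,1]\to X_m$ from $y_m$ to $y'_m$. By Lemma \ref{compact} there is an $L$-Lipschitz path $[0,1]\to Z$ from $y$ to $y'$. In particular $Z$ is connected.
\end{remark}

Fix $R>0$ and $y\in Z$ with $\hk(x,y)<R$, and let $b=b(R)$. For large $m\in I$ choose a $b$-chart $\phi_m$ centered at $y_m$. Lemma \ref{compact} gives an infinite set $J\subset I$ and an admissible mapping $\rho\colon\B\to Z$ with $\rho(0)=y$ and
\begin{equation}\label{rho}
\pi_n\circ\rho=\lim_{m\in J}f_{n,m}\circ\phi_m,\qquad n\geq0,
\end{equation}
uniformly on compact subsets.

\begin{lemma}\label{onto}
Let $y'\in Z$ and $\hk(y,y')<\ell\leq b/2$. For every $m\in J$ there is a path in $\B(\ell/b)$ from $0$ to a point $a_m$, whose image under $\phi_m$ has length less than $\ell$ and ends at $y'_m$. Every limit point $a$ of $(a_m)$ satisfies $\rho(a)=y'$.
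\end{lemma}
\begin{proof}
Lift a path of length less than $\ell$ from $y_m$ to $y'_m$. Then $f_{n,m}(\phi_m(a_m))=y'_n$ for $m\geq n$, and we pass to the limit using \eqref{rho}.
\end{proof}

\begin{proposition}\label{local}
There are an open neighborhood $U$ of $y$ in $Z$ and an index $n$ such that $\pi_n$ maps $U$ homeomorphically onto a locally closed complex submanifold of $X_n$, with admissible inverse.
\end{proposition}
\begin{proof}
For $m\in J$, Lemma \ref{lift} gives $G_m\colon\B(b/4)\to\B(1/2)$ with
$$\phi_m\circ G_m=\pi_m\circ\rho,\qquad\|G_m(z)\|\leq2\|z\|/b.$$
After shrinking $J$, the $G_m$ converge uniformly on compact subsets to a holomorphic mapping $G$ satisfying the same bound. By \eqref{rho}, for $z\in\B(b/4)$ and every $n$,
$$\pi_n(\rho(G(z)))=\lim_{m\in J}f_{n,m}(\phi_m(G_m(z)))=\lim_{m\in J}f_{n,m}(\pi_m(\rho(z)))=\pi_n(\rho(z)).$$
Thus $\rho\circ G=\rho$. Since $G$ maps $\B(b^2/8)$ into $\B(b/4)$, both $G_m\circ G$ and $G_m$ are lifts of $\pi_m\circ\rho$ on $\B(b^2/8)$ which fix $0$, so they coincide there. Letting $m\to\infty$ we obtain
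$$G\circ G=G\quad\text{on }\B(b^2/8).$$

We linearize $G$ as in \cite{Car}. The differential $P\coloneqq d_0G$ is a projection. The mapping $u\coloneqq(\id-P)\circ(\id-G)+P\circ G$ satisfies $d_0u=\id$ and $u\circ G=P\circ G=P\circ u$ near $0$. Hence the fixed point set $M$ of $G$ is a complex submanifold near $0$, with tangent space $P(\C^q)$.

Since $d_0G_m\to P$, we can fix $n\in J$ such that $d_0G_n$ is injective on $P(\C^q)$. Then $\pi_n\circ\rho=\phi_n\circ G_n$ maps a neighborhood $M'$ of $0$ in $M$ biholomorphically onto a locally closed submanifold $V$ of $X_n$. The mapping
$$s\coloneqq\rho\circ(\pi_n\circ\rho|_{M'})^{-1}\colon V\to\rho(M')$$
is admissible, hence continuous, and $\pi_n$ is its continuous inverse.

It remains to see that $\rho(M')$ is a neighborhood of $y$. Let $\delta<b^2/8$ and $\hk(y,y')<b\delta$. By Lemma \ref{onto} we have $y'=\rho(a)$ with $\|a\|\leq\delta$. Then $y'=\rho(G(a))$, where $G(a)\in M$ and $\|G(a)\|\leq2\delta/b$. If $\delta$ is small enough, this forces $G(a)\in M'$.
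\end{proof}

The mappings $\pi_n|_U$ form a holomorphic atlas on $Z$, because their inverses are admissible. Thus the connected metric space $Z$ is a complex manifold of dimension at most $q$. All the $\pi_n$ are holomorphic, and at each point one of them is an immersion. An admissible mapping $t\colon Q\to Z$ is continuous by \eqref{adm}, and in the coordinates $\pi_n|_U$ it reads $\pi_n\circ t$. It is therefore holomorphic, and the structure is canonical.

\begin{lemma}\label{lsc}
Let $v\in TZ$. For $m$ in an infinite subset of $I$, let $v_m\in TX_m$ be vectors whose base points stay at bounded distance from $x_m$. If $df_{n,m}(v_m)\to d\pi_n(v)$ in $TX_n$ for every $n$, then
$$\kappa_Z(v)\leq\liminf_m\kappa_{X_m}(v_m).$$
\end{lemma}
\begin{proof}
Let $\lambda>\liminf_m\kappa_{X_m}(v_m)$. For infinitely many $m$ there is a holomorphic disc $h_m\colon\D\to X_m$ with $h_m'(0)=v_m/\lambda$. Lemma \ref{compact} gives an admissible, hence holomorphic, disc $h\colon\D\to Z$ with $d\pi_n(h'(0))=d\pi_n(v)/\lambda$ for all $n$. Thus $h(0)$ is the base point of $v$. Since some $\pi_n$ is an immersion there, $h'(0)=v/\lambda$, and so $\kappa_Z(v)\leq\lambda$.
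\end{proof}

\begin{proposition}\label{metric}
We have $\kappa_Z=\lim_n\pi_n^*\kappa_{X_n}$ and $k_Z=\hk$, and $Z$ is complete hyperbolic.
\end{proposition}
\begin{proof}
The sequence $\pi_n^*\kappa_{X_n}$ is non-decreasing and bounded above by $\kappa_Z$. The first formula thus follows from Lemma \ref{lsc} with $v_m=d\pi_m(v)$. Also $\hk\leq k_Z$ by \eqref{adm}.

Let $R,y,b,\phi_m,\rho$ be as in \eqref{rho}, and let $\varepsilon>0$. We claim that for large $m\in J$,
\begin{equation}\label{unif}
\rho^*\kappa_Z\leq(1+\varepsilon)\,\phi_m^*\kappa_{X_m}\quad\text{over }\overline{\B(1/2)}.
\end{equation}
Otherwise, along a subsequence, there are Euclidean unit tangent vectors $\xi_m\to\xi$ based in $\overline{\B(1/2)}$ such that $\kappa_Z(d\rho(\xi_m))\geq\kappa_{X_m}(d\phi_m(\xi_m))+\varepsilon b$. The upper semicontinuity of $\kappa_Z$ gives
$$\kappa_Z(d\rho(\xi))\geq\liminf_m\kappa_{X_m}(d\phi_m(\xi_m))+\varepsilon b.$$
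This contradicts Lemma \ref{lsc}, which by \eqref{rho} applies to $v=d\rho(\xi)$ and $v_m=d\phi_m(\xi_m)$.

Now let $\hk(y,y')<\ell\leq b/2$. Applying $\rho$ to the paths of Lemma \ref{onto} and using \eqref{unif}, we get $k_Z(y,\rho(a_m))\leq(1+\varepsilon)\ell$ for large $m\in J$. Hence $k_Z(y,y')\leq(1+\varepsilon)\ell$. We have shown that
$$k_Z(y,y')\leq\hk(y,y')\qquad\text{whenever }\hk(x,y)<R\text{ and }\hk(y,y')<b(R)/2.$$
Each path of Remark \ref{paths} is bounded. Subdividing it finely enough, we obtain $k_Z\leq\hk$ everywhere.

Finally, if $\hk(x,y)<R$, then by Lemma \ref{onto} the ball of radius $b(R)/2$ about $y$ lies in the compact set $\rho(\overline{\B(1/2)})$. So every Cauchy sequence converges.
\end{proof}

This proves part (1) of Theorem \ref{inverse}. We close the section by relating $Z$ to rescalings.

\begin{definition}
Consider any inverse system, and let $x\in\hX$. A complete hyperbolic $q$-dimensional manifold $Y$ is a {\sl rescaling limit along $x$} if, for $m$ in an infinite set $I$, there are radii $R_m\to\infty$ and univalent mappings $\Psi_m\colon B_m(R_m)\to Y$ with the following two properties: the set $\{\Psi_m(x_m)\}$ is relatively compact, and every compact subset of $Y$ lies in the image of $\Psi_m$ for large $m\in I$.
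\end{definition}

A cocompact hyperbolic manifold is complete \cite[Lemma 2.1]{FS}, so it is its own rescaling limit along every backward orbit. If the squeezing function tends to $1$ along $x$, then $\B$ is a rescaling limit.

\begin{proposition}\label{retract}
If $Y$ is a rescaling limit along $x$, then the system has bounded geometry along $x$, and $[x]$ is biholomorphic to a holomorphic retract of $Y$.
\end{proposition}
\begin{proof}
A holomorphic disc centered in $B_m(R_m-1)$ maps $\frac12\D$ into $B_m(R_m)$. Hence $\Psi_m^*\kappa_Y\leq2\kappa_{X_m}$ on $B_m(R_m-1)$. Given $R$, the sets $\Psi_m(B_m(R))$ therefore lie in a fixed compact set for large $m$. Their points are centers of $b$-charts $\psi$ of $Y$, with a common $b$ and with images in a common compact set. For large $m$ the mapping $z\mapsto\Psi_m^{-1}(\psi(z/2))$ takes values in $B_m(R+1)$, so it is a $(b/4)$-chart. This proves the first claim.

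The mapping $\Psi_m\circ\pi_m$ is defined on the ball of radius $R_m$ about $x$ in $Z=[x]$. Since $Y$ is taut, a subsequence converges to a holomorphic mapping $\iota\colon Z\to Y$. Apply Lemma \ref{compact} to the $\Psi_m^{-1}$ on each member of an exhaustion of $Y$ by relatively compact domains, endowed with their Kobayashi distances. Along a further subsequence we obtain a holomorphic mapping $r\colon Y\to Z$ with $\pi_n\circ r=\lim_mf_{n,m}\circ\Psi_m^{-1}$. Then
$$\pi_n(r(\iota(y)))=\lim_mf_{n,m}(\Psi_m^{-1}(\Psi_m(y_m)))=y_n.$$
Thus $r\circ\iota=\id_Z$, and $\iota\circ r$ is the required retraction.
\end{proof}

\section{Singular inverse limits}\label{singular}

We turn to part (2) of Theorem \ref{inverse}. Let $Y\subset\C^N$ be a bounded convex domain, and let $X\subset Y$ be a closed $q$-dimensional submanifold whose intersections with affine subspaces of codimension $q$ have at most $d$ isolated points. Let $(f_{n,m}\colon X\to X)$ be an inverse system, and let $x\in\hX$.

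\begin{remark}\label{max}
A holomorphic mapping from a connected complex space to the closure of a convex domain $C$, which takes one value in $C$, takes all its values in $C$. To see this, apply the maximum principle to a supporting functional.
\end{remark}

We first normalize $Y$ by affine mappings, following Frankel \cite{Fr}.

\begin{lemma}\label{frankel}
For every $m$ there is a complex affine automorphism $A_m$ of $\C^N$ with $A_m(x_m)=0$, such that the Minkowski functional $\mu_m$ of $A_m(Y)$ satisfies
$$\max_j\Re z_j\leq\mu_m(z)\leq\sum_j|z_j|.$$
\end{lemma}
\begin{proof}
The complex linear forms $\ell$ with $\Re\ell<1$ on $Y-x_m$ form a compact spanning set $K$, and the Minkowski functional of $Y-x_m$ is $\max_{\ell\in K}\Re\ell$. Choose $\ell_1,\dots,\ell_N\in K$ maximizing the modulus of the determinant. By Cramer's rule every $\ell\in K$ is a combination of the $\ell_j$ with coefficients of modulus at most $1$. Take $A_m(z)\coloneqq(\ell_j(z-x_m))_{j}$.
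\end{proof}

The $\mu_m$ are uniformly Lipschitz. Along an infinite set $I\subset\N$ they converge uniformly on compact subsets to a sublinear function $\mu$. The convex domain $Y_\infty\coloneqq\{\mu<1\}$ contains $0$, and each of its compact subsets lies in $A_m(Y)$ for large $m\in I$. All these domains are contained in the product of half-planes
$$\Pi\coloneqq\{z\in\C^N\colon\Re z_j<1\text{ for all }j\}.$$
Being convex and free of complex lines, $Y$, $Y_\infty$ and $\Pi$ are complete hyperbolic.

For $-1\leq n\leq m$ consider the graph
$$\Gamma_{n,m}\coloneqq\{(A_m(z),f_{0,m}(z),\dots,f_{n,m}(z))\colon z\in X\}\subset A_m(Y)\times Y^{n+1},$$
where $\Gamma_{-1,m}=A_m(X)$. By the Kuratowski selection theorem and a diagonal argument, we may shrink $I$ so that for each $n$ the sets $\Gamma_{n,m}$ converge in $Y_\infty\times\overline Y^{n+1}$ to a closed subset $\Gamma_n$. This means that every point of $\Gamma_n$ is the limit of a sequence of points of $\Gamma_{n,m}$, $m\in I$, and that every limit point in $Y_\infty\times\overline Y^{n+1}$ of such a sequence belongs to $\Gamma_n$. Since $\overline Y$ is compact, the projections $\Gamma_{n+1}\to\Gamma_n$ are proper and surjective.

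\begin{proposition}\label{noether}
Each $\Gamma_n$ is a (possibly disconnected) analytic subset of $Y_\infty\times\C^{N(n+1)}$ of pure dimension $q$. Every point of $Y_\infty$ has a neighborhood over which $\Gamma_{n+1}\to\Gamma_n$ is biholomorphic for all large $n$.
\end{proposition}
\begin{proof}
By Wirtinger's formula, the volume of a $q$-dimensional analytic set is the sum of the volumes, counted with multiplicity, of its projections to the coordinate $q$-planes (see \cite{Ch}). For $A_m(X)$ the multiplicities are at most $d$ almost everywhere. So the volumes are uniformly bounded on compact sets, and Bishop's theorem \cite{Bi} shows that $\Gamma_{-1}$ is analytic of pure dimension $q$.

Fix $v\in\Gamma_{-1}$. There are affine coordinates centered at $v$ and a polydisc $\Delta=\Delta'\times\Delta''\Subset Y_\infty$ about $v$, with $\Delta'\subset\C^q$, such that $\Gamma_{-1}$ misses $\overline{\Delta'}\times\partial\Delta''$. For large $m\in I$ the set $A_m(X)$ also misses $\overline{\Delta'}\times\partial\Delta''$, and it meets $\Delta$. Hence $A_m(X)\cap\Delta$ is a branched covering of $\Delta'$ with between $1$ and $d$ sheets. Passing to a subsequence does not change the $\Gamma_n$, so we may assume that the number $e$ of sheets is constant. For the rest of the proof we restrict all sets to their parts over $\Delta$.

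Fix $n$. Let $w_1(z'),\dots,w_e(z')$ be the points of the fiber of $\Gamma_{n,m}$ over $z'\in\Delta'$, repeated according to multiplicity. They lie in the compact set $F\coloneqq\overline{\Delta''}\times\overline Y^{n+1}$. The polynomial in $(w,\xi)$
$$\Theta_m(z';w,\xi)\coloneqq\prod_{j=1}^e\xi\cdot(w-w_j(z'))$$
has coefficients which are holomorphic on $\Delta'$ and bounded independently of $m$. Along a subsequence, $\Theta_m\to\Theta$ uniformly on compact subsets. The mapping which sends an unordered $e$-tuple of points of $F$ to the corresponding product is continuous and injective on a compact space, so it is a homeomorphism onto a closed set. Consequently the fibers converge, as unordered tuples and locally uniformly in $z'$, to a tuple which depends continuously on $z'$ and whose product is $\Theta$. It follows that
$$\Gamma_n=\{(z',w)\colon\Theta(z';w,\xi)=0\text{ for all }\xi\}.$$
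Thus $\Gamma_n$ is analytic, and the projection $p_n\colon\Gamma_n\to\Delta'$ is proper and open, with at most $d$ points in each fiber. Therefore $\Gamma_n$ has pure dimension $q$, and $p_n$ is a branched covering with $e_n\leq d$ sheets.

As $\Gamma_{n+1}\to\Gamma_n$ is onto, the sequence $(e_n)$ is non-decreasing, so it is constant from some $n_0$ on. For $n\geq n_0$ the proper mapping $\Gamma_n\to\Gamma_{n_0}$ is then biholomorphic over the complement of a proper analytic subset of $\Delta'$. Hence holomorphic functions on $\Gamma_n$ induce weakly holomorphic functions on $\Gamma_{n_0}$, and the same holds over every open subset of $\Delta'$. We obtain a chain of sheaves of $\mathcal O_{\Delta'}$-modules
$$(p_{n_0})_*\mathcal O_{\Gamma_{n_0}}\subset(p_{n_0+1})_*\mathcal O_{\Gamma_{n_0+1}}\subset\dots\subset(p_{n_0})_*\widetilde{\mathcal O}_{\Gamma_{n_0}},$$
where $\widetilde{\mathcal O}$ is the sheaf of weakly holomorphic functions. All of them are coherent, by the finite mapping theorem and the coherence of the normalization sheaf. An increasing chain of coherent subsheaves of a coherent sheaf is stationary on relatively compact sets (see \cite{GR} for these three facts). So, over a smaller polydisc about $0$ in $\Delta'$ and for all large $n$, the last $N$ coordinates on $\Gamma_{n+1}$ are pull-backs of holomorphic functions on $\Gamma_n$. There $\Gamma_{n+1}$ is a holomorphic graph over $\Gamma_n$.
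\end{proof}

Consider, with the product topology, the set
$$W\coloneqq\{(v,y)\in Y_\infty\times\overline Y^{\N}\colon(v,y_0,\dots,y_n)\in\Gamma_n\text{ for all }n\},$$
and write $p(v,y)\coloneqq v$, $\alpha(v,y)\coloneqq y$ and $\alpha_n(v,y)\coloneqq y_n$. By Proposition \ref{noether}, locally over $Y_\infty$ we can identify $W$ with $\Gamma_n$ for any large $n$. Thus $W$ is a possibly disconnected complex space of dimension $q$, and $p$ is proper. A mapping into $W$ is holomorphic if and only if its compositions with $p$ and with all the $\alpha_n$ are. The definition of the graphs gives
\begin{equation}\label{star}
y\in\hX,\quad\lim_{m\in I}A_m(y_m)=v\in Y_\infty\quad\Longrightarrow\quad(v,y)\in W.
\end{equation}
In particular $o\coloneqq(0,x)\in W$. Let $W_0$ be the connected component of $W$ containing $o$.

\begin{lemma}\label{image}
The mapping $\alpha|_{W_0}$ is admissible, and $\alpha(W_0)=[x]$.
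\end{lemma}
\begin{proof}
Each $\alpha_n$ takes values in $\overline X$, and $\alpha_n(o)\in Y$. By Remark \ref{max} we have $\alpha_n(W_0)\subset\overline X\cap Y=X$. The relations $f_{n,l}(y_l)=y_n$ hold on the graphs, so by continuity they hold on $W_0$. Thus $\alpha|_{W_0}$ is admissible, and $\alpha(W_0)\subset[x]$ by \eqref{adm}.

Conversely, let $y\in[x]$ and $L>\hk(x,y)$. Choose paths $\gamma_m\colon[0,1]\to X$ from $x_m$ to $y_m$ which are $L$-Lipschitz for $k_X$. The paths $A_m\circ\gamma_m$ start at $0$ and are $L$-Lipschitz for $k_\Pi$. The paths $f_{n,m}\circ\gamma_m$ go from $x_n$ to $y_n$ and are $L$-Lipschitz for $k_Y$. Along a subsequence of $I$, all of them converge uniformly.

If $\ell$ is a linear form with $\Re\ell<1$ on $A_m(Y)$, then $1-\ell$ maps $A_m(Y)$ to the right half-plane, where the distance from $1$ to $\zeta$ is at least $\frac12|\log\Re\zeta|$. It follows that $\mu_m\circ A_m\circ\gamma_m\leq1-e^{-2L}$, so the limit of $A_m\circ\gamma_m$ is a path in $Y_\infty$. The limits together thus form a continuous path in $W$ from $o$ to a point $(v,y)$, which must belong to $W_0$.
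\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse} (2)]
The holomorphic mappings $A_m\circ\alpha_m\colon W_0\to\Pi$ vanish at $o$, so they are locally uniformly bounded. By Montel's theorem we may shrink $I$ so that they converge to a holomorphic mapping $\beta\colon W_0\to\overline{Y_\infty}$. By Remark \ref{max}, $\beta(W_0)\subset Y_\infty$. Then \eqref{star} shows that
$$r\coloneqq(\beta,\alpha)$$
is a holomorphic mapping from $W_0$ to $W$. It fixes $o$, so $r(W_0)\subset W_0$. Since $\alpha\circ r=\alpha$, and since $\beta(w)$ depends only on $\alpha(w)$, we have $r\circ r=r$. Thus
$$Z'\coloneqq r(W_0)=\{w\in W_0\colon p(w)=\beta(w)\}$$
is a closed connected analytic subset of $W_0$ on which $\alpha$ is injective. By Lemma \ref{image}, $\alpha\colon Z'\to[x]$ is a bijection. We use it to give $Z=[x]$ the reduced complex structure of $Z'$. Then $\dim Z\leq q$, and the $\pi_n$ are holomorphic.

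Let $t\colon Q\to Z$ be admissible, and set $t'\coloneqq(\alpha|_{Z'})^{-1}\circ t$. The mappings $\alpha_n\circ t'=\pi_n\circ t$ are holomorphic. Moreover $p\circ t'=\beta\circ t'$ is the pointwise limit of the holomorphic mappings $A_m\circ\pi_m\circ t\colon Q\to\Pi$, so it is holomorphic by Montel's theorem. Hence $t'$ is holomorphic as a mapping into $W$, and also as a mapping into $Z'$ because $Q$ is reduced. The structure is therefore canonical.

Finally, $Z$ is hyperbolic because $k_Z\geq\hk$. It is complete because $p$ maps $Z'$ properly into the complete hyperbolic domain $Y_\infty$.
\end{proof}

\section{Canonical pre-models}\label{dyn}

We now apply Theorem \ref{inverse} to a self-map $f\colon X\to X$, taking $X_n=X$ and $f_{n,m}=f^{m-n}$. The set $\hX$ then consists of the backward orbits. The mapping $\hat f(y)\coloneqq(f(y_n))_n$ is a bijection of $\hX$ with inverse $y\mapsto(y_{n+1})_n$, and it preserves $\hk$. Moreover
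\begin{equation}\label{step}
\sigma_m(x)=\hk(x,\hat f^{-m}(x)).
\end{equation}
Hence $x$ has bounded step if and only if $\hat f([x])=[x]$. The following formal step is the one used in \cite{Ar2}.

\begin{proposition}\label{formal}
If $x$ has bounded step and $Z=[x]$ has a canonical structure, then $(Z,g,\tau)\coloneqq(Z,\pi_0,\hat f|_Z)$ is a canonical pre-model associated with $[x]$, and $g\circ\tau^{-n}=\pi_n$.
\end{proposition}
\begin{proof}
Both $\tau$ and $\tau^{-1}$ are admissible, hence holomorphic. The identities $g\circ\tau=f\circ g$ and $g\circ\tau^{-n}=\pi_n$ are clear. Let $(Q,t,\vartheta)$ be associated with $[x]$. Any morphism $\eta$ satisfies $\pi_n\circ\eta=t\circ\vartheta^{-n}$ for all $n$. Conversely, these formulas define an admissible mapping $\eta\colon Q\to Z$, which is a morphism.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{mainsing}]
Theorem \ref{inverse} and Proposition \ref{formal} give the canonical pre-model and property (1). In the setting of Theorem \ref{main} they also give the two limits in (2). By \eqref{step} we then have $\sigma_m(x)=k_Z(x,\tau^m(x))$, which yields the formula for $c(\tau)$.

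If $f$ is univalent, then $\pi_0$ is injective on $\hX$. So $g$ is injective, and the images of the $\hat f$-invariant classes form a partition of $\mathcal S(f)$. Each of them is mapped onto itself by the injective mapping $f$, and hence is completely invariant. In the setting of Theorem \ref{main}, at each point of $Z$ some $\pi_n$ is an immersion, and so is $g=f^n\circ\pi_n$.
\end{proof}

\begin{example}\label{list}
The following hyperbolic manifolds have bounded geometry.
\begin{enumerate}
\item Cocompact manifolds. The charts centered in a compact set can be moved by automorphisms.
\item Bounded domains whose squeezing function has a positive lower bound. This means that there is $s>0$ such that each $p\in X$ admits a univalent $\psi\colon X\to\B$ with $\psi(p)=0$ and $\psi(X)\supset\B(s)$. Then $z\mapsto\psi^{-1}(sz)$ is an $s$-chart. This property is known for bounded convex domains \cite{Fr,KZ}, bounded $\C$-convex domains \cite{NA}, bounded $C^2$ strongly pseudoconvex domains \cite{DGZ} and finite-dimensional Teichm\"uller spaces \cite{Ye}.
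\item Manifolds covered by a manifold with bounded geometry, since unramified holomorphic coverings preserve $\kappa$. This includes all hyperbolic Riemann surfaces.
\item Smoothly bounded pseudoconvex domains of finite type in $\C^2$. By Catlin's estimates \cite{Cat} they have bounded intrinsic geometry in the sense of Zimmer \cite{Zi}. It is shown in \cite{Zi} that on such a domain the Bergman metric is uniformly equivalent to $\kappa_X$, and that every point is the center of a holomorphic embedding of $\B$ which pulls it back to a metric equivalent to the Euclidean one, with constants independent of the point.
\item Complete K\"ahler manifolds $(X,\omega)$ whose holomorphic sectional curvature lies between two negative constants. By \cite[Theorems 2 and 9, Lemma 13]{WY}, the metric $\omega$ is uniformly equivalent to $\kappa_X$, and every point is the center of a locally biholomorphic mapping of $\B$ which pulls $\omega$ back to a metric equivalent to the Euclidean one, again with uniform constants.
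\end{enumerate}
\end{example}

For the notions of repelling boundary regular fixed point and of stable dilation in the next statement, see \cite{AFGK}.

\begin{corollary}
Let $X$ be a smoothly bounded domain of finite type, which is either convex in $\C^q$ or pseudoconvex in $\C^2$. Let $\zeta\in\partial X$ be a repelling boundary regular fixed point of a holomorphic self-map $f$, with stable dilation $\lambda>1$. Then $f$ has a smooth canonical pre-model $(Z,g,\tau)$ such that $c(\tau)=\log\lambda$ and $g(\tau^{-n}(z))\to\zeta$ for all $z\in Z$.
\end{corollary}
\begin{proof}
As recalled in \cite{AFGK}, the space $(X,k_X)$ is proper, geodesic and Gromov hyperbolic, with Gromov compactification $\overline X$. The first main theorem of \cite{AFGK} gives a backward orbit $x$ with bounded step which converges to $\zeta$ and satisfies $\lim_m\sigma_m(x)/m=\log\lambda$. Every orbit in $[x]$ has the same limit in the Gromov boundary. Now apply Theorem \ref{main}.
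\end{proof}

\begin{example}\label{poly}
Let $U\subset\C^q$ be open, let $H\colon U\to\C^M$ be holomorphic, and let $C\subset\C^M$ be a convex domain. Theorem \ref{mainsing} applies to every connected component $X\Subset U$ of $H^{-1}(C)$.

Indeed, the graph of $H|_X$ is a closed submanifold of the intersection of $\C^q\times C$ with a large ball. Let $K\subset U$ be a finite union of closed balls containing $X$. The sets $\{z\in K\colon L(z,H(z),1)=0\}$, where $L$ runs over the unit sphere in the space of $q\times(q+M+1)$ matrices, are the fibers of a projection of a compact semianalytic set. Such fibers have a bounded number of connected components \cite[Theorem 3.14]{BM}. Hence the graph has finite degree.
\end{example}

\section{Two counterexamples}\label{cex}

It remains to prove Theorem \ref{counter}. In both examples $f$ is the restriction of an automorphism $T$ of a larger domain, and we compute the set $\bigcap_nf^n(X)$. This set contains $\mathcal S(f)$, and hence the image of every pre-model.

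\begin{proof}[Proof of Theorem \ref{counter} (1)]
Assume first that $q=2$. Let $S\coloneqq\{z\in\C\colon|\Im z|<1\}$, and let $D\coloneqq S\times S$, which is biholomorphic to the bidisc. Set $a_0\coloneqq0$ and $a_j\coloneqq2^{-j}$ for $j\geq1$. Define
$$\Lambda_j\coloneqq\big((\{a_0,\dots,a_j\}+\Z)\times S\big)\cup(S\times\Z),\qquad\Lambda\coloneqq\bigcup_j\Lambda_j.$$
Each $\Lambda_j$ is a connected analytic curve, which is mapped onto itself by $T(z,w)\coloneqq(z+1,w+1)$. The set $\Lambda$ is closed in $D$. It is the union of countably many vertical and horizontal copies of $S$, which we call its {\sl discs}. Consider
$$u(z,w)\coloneqq\log|\sin\pi w|+\sum_{j\geq0}2^{-j}\log|\sin\pi(z-a_j)|-\Re z.$$
Off $\Lambda$ the series converges locally uniformly, and $u$ is pluriharmonic. The logarithms are uniformly bounded above on $D$, so $u$ tends to $-\infty$ at every point of $\Lambda$. Moreover $u\circ T=u-1$.

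Let $X$ be the connected component of $\{u<0\}$ containing $\Lambda$. The set $T(X)$ is connected, contains $\Lambda$ and lies in $\{u<0\}$. Hence $f\coloneqq T|_X$ is a univalent self-map of $X$. From $\Lambda\subset f^n(X)\subset\{u<-n\}$ we get $\bigcap_nf^n(X)=\Lambda$. Each $\Lambda_j$, with the inclusion and the automorphism $T$, is a pre-model. Therefore $\mathcal S(f)=\Lambda$, and the backward orbits form a single class.

We check that $X$ is complete hyperbolic. A $k_X$-Cauchy sequence $(p_i)$ converges in $D$ to a point $p$. Suppose that $p\notin X$, so that $u(p)=0$. Let $B(s)$ be the $k_D$-ball of radius $s$ about $p$, and choose $\varepsilon>0$ with $B(3\varepsilon)\cap\Lambda=\varnothing$. If $h\colon\D\to X$ is holomorphic and $h(0)\in B(2\varepsilon)$, then $-u\circ h$ is positive and harmonic on the disc of radius $\tanh\varepsilon$. Harnack's inequality gives
$$\big|d\log|u|\big|\leq2\coth(\varepsilon)\,\kappa_X\quad\text{on }X\cap B(2\varepsilon).$$
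For large $i,l$ the points $p_i,p_l$ lie in $B(\varepsilon)$ and are joined by a path of $\kappa_X$-length less than $\varepsilon$, which stays in $B(2\varepsilon)$. So $\log|u(p_i)|$ is bounded for large $i$. This contradicts $u(p_i)\to0$.

By Baire's theorem and the identity principle, a holomorphic mapping from an irreducible complex space to $X$ with values in $\Lambda$ takes its values in a single disc. If $(Q,t,\vartheta)$ were a smooth pre-model, the set $t(Q)=T(t(Q))$ would thus lie in a disc. This is impossible, because each disc is disjoint from its image under $T$.

Suppose now that $(Z,g,\tau)$ is a canonical pre-model, and let $\eta_j\colon\Lambda_j\to Z$ be the morphisms. By uniqueness $\eta_j|_{\Lambda_0}=\eta_0$. The point $\eta_0(0,0)$ has an open neighborhood $V$ with finitely many irreducible components, so $g(V)$ lies in finitely many discs. For all large $j$ we have $\eta_j(a_j,0)=\eta_0(a_j,0)\in V$. Since $\eta_j$ is continuous and $g\circ\eta_j$ is the inclusion, $g(V)$ contains a non-empty open subset of $\{a_j\}\times S$ for all large $j$. This is a contradiction.

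For $q>2$ take $X\times\D^{q-2}$ with the self-map $(p,\zeta)\mapsto(f(p),\zeta/2)$. The images of its iterates intersect in $\Lambda\times\{0\}$, and the same arguments apply.
\end{proof}

The second example is a special case of the following construction, which shows that every homogeneous singularity occurs, multiplied by a disc.

\begin{proposition}\label{cone}
Let $P\colon\C^{q-1}\to\C^s$ be a homogeneous polynomial mapping of degree $d\geq1$, and set $\nu\coloneqq d+1$. Then
$$X\coloneqq\{(z,w)\in\C\times\C^{q-1}\colon|z|^2+\|w\|^{2\nu}+|1-z|^2\|P(w)\|^2<1\}$$
is a bounded complete hyperbolic pseudoconvex domain with smooth real-analytic boundary. It has a univalent self-map $f$ whose stable subset is $\Lambda\coloneqq X\cap\{P(w)=0\}$, and $\Lambda$, with the inclusion and the automorphism $f|_\Lambda$, is a canonical pre-model.
\end{proposition}
\begin{proof}
Both $X$ and $\Lambda$ are connected, since they contract to $\D\times\{0\}$ along the rays in $w$. The defining function has positive radial derivative in $w$ where $w\neq0$, and it equals $|z|^2$ where $w=0$. So the boundary is smooth. The defining function has the form $\|H\|^2$ for a polynomial mapping $H$. By Example \ref{poly}, $X$ is biholomorphic to a closed submanifold of a bounded convex domain, so it is complete hyperbolic and pseudoconvex.

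The automorphism $\gamma(z)\coloneqq(2z+1)/(z+2)$ of $\D$ has derivative $3/(z+2)^2$, and it satisfies
$$|\gamma'|\leq3,\qquad1-|\gamma|^2=|\gamma'|(1-|z|^2),\qquad|1-\gamma|^2=\tfrac13|\gamma'|\,|1-z|^2.$$
Choose a holomorphic root of $\gamma'$ and set
$$T(z,w)\coloneqq\big(\gamma(z),\gamma'(z)^{1/(2\nu)}w\big),\qquad\delta(z,w)\coloneqq1-|z|^2-\|w\|^{2\nu}.$$
Then $\delta\circ T=|\gamma'|\,\delta$, so $T$ is an automorphism of $E\coloneqq\{\delta>0\}$. On $E$ the function $h\coloneqq|1-z|^2\|P(w)\|^2/\delta$ satisfies
$$h\circ T=\tfrac13|\gamma'|^{d/\nu}\,h\leq3^{-1/\nu}h.$$
We have $X=\{h<1\}$ and $\Lambda=\{h=0\}$. Thus $f\coloneqq T|_X$ is a univalent self-map with $f(\Lambda)=\Lambda$ and $\bigcap_nf^n(X)=\Lambda$. Hence $\Lambda$ is a pre-model and $\mathcal S(f)=\Lambda$. Every pre-model $(Q,t,\vartheta)$ has $t(Q)\subset\Lambda$, and $t$ itself is the unique morphism to $\Lambda$.
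\end{proof}

\begin{proof}[Proof of Theorem \ref{counter} (2)]
Take $P(w)=w_1w_2$ in Proposition \ref{cone}. The canonical pre-model $\Lambda$ is the union of the two smooth pre-models $X\cap\{w_1=0\}$ and $X\cap\{w_2=0\}$, and it is singular along their intersection. If both had a morphism to a smooth pre-model $(Q,t,\vartheta)$, we would have $t(Q)=\Lambda$. Then $w_1\circ t$ and $w_2\circ t$ would be non-zero holomorphic functions with zero product on the connected manifold $Q$, which is impossible.
\end{proof}

The hypotheses of Theorems \ref{main} and \ref{mainsing} are sufficient conditions, and we do not claim that they are necessary. In the setting of Theorem \ref{mainsing} we have proved only the inequality $k_Z\geq\hk$, which gives $c(\tau)\geq\lim_m\sigma_m(x)/m$. Our results also leave the following case undecided.

\begin{question}
Let $X\subset\C^q$, $q\geq3$, be an arbitrary smoothly bounded pseudoconvex domain of finite type. Does every backward orbit with bounded step have a (possibly singular) canonical pre-model?
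\end{question}

\begin{thebibliography}{99}

\bibitem{AAG} A. Altavilla, L. Arosio, L. Guerini, \emph{Canonical models on strongly convex domains via the squeezing function}, J. Geom. Anal. 31 (2021); arXiv:2002.05399.

\bibitem{Ar1} L. Arosio, \emph{The stable subset of a univalent self-map}, Math. Z. 281 (2015); arXiv:1502.07901.

\bibitem{Ar2} L. Arosio, \emph{Canonical models for the forward and backward iteration of holomorphic maps}, J. Geom. Anal. 27 (2017); arXiv:1504.02259.

\bibitem{AB} L. Arosio, F. Bracci, \emph{Canonical models for holomorphic iteration}, Trans. Amer. Math. Soc. 368 (2016); arXiv:1401.6873.

\bibitem{AFGK} L. Arosio, M. Fiacchi, L. Guerini, A. Karlsson, \emph{Backward dynamics of non-expanding maps in Gromov hyperbolic metric spaces}, Adv. Math. 439 (2024); arXiv:2210.17480.

\bibitem{AG} L. Arosio, L. Guerini, \emph{Backward orbits in the unit ball}, Proc. Amer. Math. Soc. 147 (2019); arXiv:1807.11767.

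\bibitem{BM} E. Bierstone, P. D. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988).

\bibitem{Bi} E. Bishop, \emph{Conditions for the analyticity of certain sets}, Michigan Math. J. 11 (1964).

\bibitem{Car} H. Cartan, \emph{Sur les r\'etractions d'une vari\'et\'e}, C. R. Acad. Sci. Paris S\'er. I Math. 303 (1986).

\bibitem{Cat} D. Catlin, \emph{Estimates of invariant metrics on pseudoconvex domains of dimension two}, Math. Z. 200 (1989).

\bibitem{Ch} E. M. Chirka, \emph{Complex analytic sets}, Kluwer, 1989.

\bibitem{DGZ} F. Deng, Q. Guan, L. Zhang, \emph{Properties of squeezing functions and global transformations of bounded domains}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem{DF} K. Diederich, J. E. Forn\ae ss, \emph{Pseudoconvex domains with real-analytic boundary}, Ann. of Math. 107 (1978).

\bibitem{FP} J. E. Forn\ae ss, R. Pal, \emph{Increasing sequences of complex manifolds with uniform squeezing constants and their Bergman spaces}, arXiv:2407.02130.

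\bibitem{FS} J. E. Forn\ae ss, N. Sibony, \emph{Increasing sequences of complex manifolds}, Math. Ann. 255 (1981).

\bibitem{Fr} S. Frankel, \emph{Applications of affine geometry to geometric function theory in several complex variables. I}, Proc. Sympos. Pure Math. 52, Part 2, Amer. Math. Soc., 1991.

\bibitem{GR} H. Grauert, R. Remmert, \emph{Coherent analytic sheaves}, Springer, 1984.

\bibitem{He} G. Herbort, \emph{Logarithmic growth of the Bergman kernel for weakly pseudoconvex domains in $\C^3$ of finite type}, Manuscripta Math. 45 (1983). The domain of Theorem \ref{counter} (2) is modeled on the example studied there.

\bibitem{KZ} K.-T. Kim, L. Zhang, \emph{On the uniform squeezing property of bounded convex domains in $\C^n$}, Pacific J. Math. 282 (2016).

\bibitem{Ko} S. Kobayashi, \emph{Hyperbolic complex spaces}, Springer, 1998.

\bibitem{LM} M. Lyubich, Y. Minsky, \emph{Laminations in holomorphic dynamics}, J. Differential Geom. 47 (1997).

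\bibitem{NA} N. Nikolov, L. Andreev, \emph{Boundary behavior of the squeezing functions of $\C$-convex domains and plane domains}, Internat. J. Math. 28 (2017).

\bibitem{O} O. Ostapyuk, \emph{Backward iteration in the unit ball}, Illinois J. Math. 55 (2011).

\bibitem{PC} P. Poggi-Corradini, \emph{Canonical conjugations at fixed points other than the Denjoy--Wolff point}, Ann. Acad. Sci. Fenn. Math. 25 (2000).

\bibitem{WY} D. Wu, S.-T. Yau, \emph{Invariant metrics on negatively pinched complete K\"ahler manifolds}, J. Amer. Math. Soc. 33 (2020); arXiv:1711.09475.

\bibitem{Ye} S.-K. Yeung, \emph{Geometry of domains with the uniform squeezing property}, Adv. Math. 221 (2009).

\bibitem{Zi} A. Zimmer, \emph{Compactness of the $\bar\partial$-Neumann problem on domains with bounded intrinsic geometry}, J. Funct. Anal. 281 (2021).

\end{thebibliography}

\end{document}
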